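\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\allowdisplaybreaks

\begin{document}
\title{A short proof of local well-posedness for a vacuum problem of
compressible Navier--Stokes flow with degenerate viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Zhang proved local existence for a spherically symmetric viscous
gas which surrounds a solid core and meets vacuum along a free boundary,
when the viscosities are multiples of $\rho^\theta$. We prove their theorem
by the contraction principle. The proof uses a linear energy estimate, a
pointwise bound for the velocity gradient, and an estimate for differences.
It needs fewer restrictions on the exponents. It also gives uniqueness and
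continuous dependence without the condition $\alpha\theta\le\frac12$, where
$\alpha$ is the order to which the density vanishes in the mass variable.
\end{abstract}

\section{Introduction}\label{sec1}

An isentropic viscous gas in $\mathbb R^n$, $n\ge2$, with density $\rho$
and velocity $\vec u$, driven by a force $\vec f$, obeys
\begin{equation}\label{euler}
\left\{\begin{array}{l}
\rho_t+\operatorname{div}(\rho\vec u)=0,\\[2pt]
(\rho\vec u)_t+\operatorname{div}(\rho\vec u\otimes\vec u)+\nabla P
=\operatorname{div}\bigl(\mu(\nabla\vec u+\nabla\vec u^{\top})\bigr)
+\nabla(\lambda\operatorname{div}\vec u)+\rho\vec f .
\end{array}\right.
\end{equation}
We take $P=\rho^\gamma$, $\mu=c_1\rho^\theta$ and
$\lambda=c_2\rho^\theta$. The flow is spherically symmetric, and $u$ and
$f$ denote the radial components of $\vec u$ and $\vec f$. The gas fills a
shell $a\le r\le b(t)$, where $a>0$. It adheres to the inner sphere, and its
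density falls to zero at the outer sphere, which is carried by the flow.

Scale the total mass to one and label each particle by
$x=\int_a^r\rho\,s^{n-1}ds\in[0,1]$. With the notation
\[
\nu=2c_1+c_2,\qquad \kappa=2c_1(n-1),\qquad
\sigma=\rho^{1+\theta}(r^{n-1}u)_x,
\]
the Lagrangian form of \eqref{euler} is
\begin{equation}\label{lag}
\left\{\begin{array}{l}
\rho_t=-\rho^2(r^{n-1}u)_x,\\[2pt]
u_t=r^{n-1}(\nu\sigma-\rho^\gamma)_x-\kappa r^{n-2}u(\rho^\theta)_x+f(r,t),\\[2pt]
r^n=a^n+n\int_0^x\rho^{-1}dy .
\end{array}\right.
\end{equation}
It is supplemented by
\begin{equation}\label{ibc}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u(0,t)=0,\qquad \rho(1,t)=0 .
\end{equation}
We write $r_0$ and $\sigma_0$ for the functions $r$ and $\sigma$ formed
from $(\rho_0,u_0)$.

In one dimension, vacuum problems with density-dependent viscosity were
treated by Liu--Xin--Yang \cite{LXY} and Yang--Zhao \cite{YZ}. The local
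existence theorem for \eqref{lag}--\eqref{ibc} is due to Chen--Zhang
\cite{CZ}. Its difficulty lies in keeping $\rho$ comparable to $\rho_0$ up
to the free boundary. To achieve this, they estimate $u$ in $L^{4m}$ by
induction, then $(\rho^\theta)_x$ in a weighted $L^2$ space, $u_x$ in a
weighted $L^4$ space, and $u_t$ in $L^2$. They close these estimates by a
continuation argument, transfer them to a difference scheme modelled on
\cite{CK}, and pass to the limit by compactness.

Our proof starts from the equation
$(\log\rho)_t=-\operatorname{div}\vec u$. It shows that the density is
under control once the velocity gradient is bounded in $L^2_tL^\infty_x$. We
obtain that bound for the \emph{linear} momentum equation along a prescribed
motion. Integration from the free boundary bounds the gradient by
$\rho^{-\theta}\int_x^1|u_t|\,dy$ plus lower order terms. In \cite{CZ} this
integral is estimated by $\|u_t\|_{L^2}$, which gives a bounded gradient
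when $\alpha\theta\le\frac12$. We use in addition the dissipation in the
energy estimate for $u_t$. It puts $u_t$ in $L^2_tL^\infty_x$, so it covers
all exponents, and interpolation gains a power of the time. The contraction
principle then produces the solution. The $L^{4m}$ and $L^4$ estimates, the
estimate of $(\rho^\theta)_x$, the continuation argument and the nonlinear
approximation scheme are not needed.

Several ingredients are known. The integrated momentum equation, the energy
estimates for $u_t$ and for differences, and the weighted embedding into
$L^\infty$ all occur in \cite{CZ}. Pointwise control of the strain through
the integrated momentum equation is also classical in viscoelasticity; see
Andrews \cite{An} and Pego \cite{Pe}. The Lagrangian approach to local
existence goes back to Nash \cite{Na}. For contraction arguments in these
coordinates, see Danchin \cite{Da} away from vacuum, and Liu--Yuan
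\cite{LY} and Gui--Wang--Wang \cite{GWW} for vacuum boundaries at higher
regularity. Bounding in a strong norm while contracting in a weak one is a
standard device \cite{Ma}. Among later works on the symmetric problem,
Wei--Zhang--Fang \cite{WZF} rely on \cite{CZ} for local existence. J.~Liu
\cite{Li} includes the centre of symmetry when $\alpha\theta<\frac12$, by
combining the estimates of \cite{CZ} with a bootstrap on the velocity
gradient. G.-Q.~Chen, J.~Zhang and S.~Zhu \cite{CZZ} obtain global
classical solutions without a core for $\theta=1$, $c_2=0$ and smoother
data.

Put $\omega(x)=(1-x)^\alpha$. Function spaces are taken over $(0,1)$ unless
indicated otherwise. Our assumptions are the following.
\begin{itemize}
\item[(A1)] $c_1>0$, $2c_1+nc_2>0$, $0<\theta\le\gamma$, and
$f\in C^1([a,\infty)\times[0,\infty))$.
\item[(A2)] $0<\alpha<\frac1{1+\theta}$, and $A\omega\le\rho_0\le B\omega$
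for some constants $A,B>0$.
\item[(A3)] $\rho_0^{1+\theta}(u_0)_x^2\in L^1$, $(\rho_0^\theta)_x\in L^1$,
$(\rho_0^\gamma)_x\in L^2$, and
\[
G_0:=\nu(\sigma_0)_x-\kappa\frac{u_0}{r_0}(\rho_0^\theta)_x\in L^2 .
\]
\end{itemize}
They imply that $(u_0)_x$ and $(\sigma_0)_x$ are integrable, so $u_0$ and
$\sigma_0$ have boundary values. The data are understood to respect the
boundary conditions, namely adherence to the core and absence of stress at
the vacuum:
\begin{equation}\label{comp}
u_0(0)=0,\qquad \sigma_0(1)=0 .
\end{equation}
No solution is lost by this convention; see Remark \ref{remcomp}.

\begin{thm}[Existence]\label{thm1}
Assume (A1)--(A3) and \eqref{comp}, and let
$1<\lambda_0<\frac1{\alpha(1+\theta)}$. For some $T\in(0,1]$, problem
\eqref{lag}--\eqref{ibc} has a weak solution on $Q=[0,1]\times[0,T]$. By
this we mean a triple $(\rho,u,r)$ such that
\begin{gather}
\rho,u,r\in L^\infty(Q)\cap C^1([0,T];L^2),\qquad
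r_x,u_x\in L^\infty(0,T;L^{\lambda_0}),\label{w1}\\
\tfrac A3\,\omega\le\rho\le3B\,\omega,\label{w2}\\
\sigma\in L^\infty(Q)\cap C^{1/2}([0,T];L^2),\label{w3}
\end{gather}
the relations
\begin{equation}\label{w4}
\rho_t=-\rho^2(r^{n-1}u)_x,\quad \rho(x,0)=\rho_0,\quad
r^n=a^n+n\int_0^x\rho^{-1}dy,\quad r_t=u
\end{equation}
hold for almost every $x$ and every $t$, and
\begin{multline}\label{w5}
\iint_Qu\phi_t\,dxdt+\int_0^1u_0\phi(x,0)\,dx\\
=\iint_Q\Bigl\{(\nu\sigma-\rho^\gamma)(r^{n-1}\phi)_x
-\kappa\rho^\theta(r^{n-2}u\phi)_x-f\phi\Bigr\}dxdt
\end{multline}
for all $\phi\in C_0^\infty((0,1]\times[0,T))$.

The solution constructed also satisfies
\begin{equation}\label{extra}
\int_0^T\|\rho(r^{n-1}u)_x\|_{L^\infty}^2dt<\infty,\qquad
(1-x)^{-\alpha}\rho\in C^{1/2}([0,T];L^\infty).
\end{equation}
If $\alpha\theta\le\frac12$, then $\rho(r^{n-1}u)_x\in L^\infty(Q)$.
\end{thm}

In particular, vacuum does not form inside the gas, and the free boundary
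$r(1,t)$ moves with bounded speed.

\begin{thm}[Continuous dependence]\label{thm2}
Assume (A1). Let $(\rho_i,u_i,r_i)$, $i=1,2$, be weak solutions on $[0,T]$,
$T\le1$, whose data satisfy (A2) with the same $\alpha,A,B$. Set
\[
E(t)=\int_0^1\Bigl\{(u_1-u_2)^2
+\rho_1^{1-\theta}\rho_2^{2\theta-4}(\rho_1-\rho_2)^2
+\rho_1^\theta\rho_2^{-1}(r_1-r_2)^2\Bigr\}dx
\]
and $N(t)=1+\|\rho_2(r_2^{n-1}u_2)_x\|_{L^\infty}^2$. If $N\in L^1(0,T)$,
as is the case for the solution of Theorem \ref{thm1}, then
\begin{equation}\label{dep}
E(t)\le C\exp\Bigl(C\int_0^tN\,ds\Bigr)E(0),\qquad 0\le t\le T .
\end{equation}
If $\alpha\theta\le\frac12$, then $N$ is bounded for every weak solution,
so that $E(t)\le Ce^{C't}E(0)$ with $C'=C\|N\|_{L^\infty(0,T)}$.
\end{thm}

\begin{rem}
Theorem \ref{thm1} contains Theorem 1.1 of \cite{CZ}. There
$(1-x)^{\alpha_0}(\rho_0^\theta)_x^2\in L^1$ is assumed for some
$\alpha_0<1$, and this gives $(\rho_0^\theta)_x\in L^1$ by the
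Cauchy--Schwarz inequality. The rest of (A1)--(A3) is part of the
hypotheses of \cite{CZ}, and the exponent $\lambda_0$ used there lies in
our range. We do not need the further conditions $\gamma>1$,
$\frac1{2\gamma}<\alpha<\frac3{4\theta}$ and $\alpha(\theta-1)<\frac12$.
\end{rem}

\begin{rem}\label{remcomp}
Condition \eqref{comp} is left implicit in \cite{CZ}. We prove in Section
\ref{secnec} that it is necessary. Thus, under (A1)--(A3), a weak solution
in the above sense, which is the sense of \cite{CZ}, exists \emph{if and
only if} \eqref{comp} holds.
\end{rem}

Take the solution of Theorem \ref{thm1} as the second solution in
\eqref{dep}. This gives uniqueness with no restriction on $\alpha\theta$.

\begin{thm}[Uniqueness]\label{thm3}
Under the assumptions of Theorem \ref{thm1}, every weak solution with data
$(\rho_0,u_0)$ agrees with the one constructed there, as long as both are
defined.
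\end{thm}

Section \ref{sec2} contains the three estimates. Theorem \ref{thm1} is
proved in Section \ref{sec3} and Theorem \ref{thm2} in Section \ref{sec4}.
The Appendix proves the linear existence lemma and the necessity of
\eqref{comp}. We write $\|\cdot\|_p$ for the norm of $L^p(0,1)$, and all
times lie in $[0,1]$. The positive constants $c,C$ depend only on
$n,a,f$ and the constants in (A1)--(A2). In Section \ref{sec3} they may
also depend on the data, but they never depend on $T$.

\section{\textit{A priori} estimates along a prescribed motion}\label{sec2}

For $\phi\in W^{1,1}(0,1)$ put
\[
D\phi=(\omega\phi_x,\phi)\in\mathbb R^2,\qquad
\|\phi\|_V^2=\int_0^1\omega^{\theta-1}|D\phi|^2dx ,
\]
and let $V=\{\phi\in W^{1,1}:\phi(0)=0,\ \|\phi\|_V<\infty\}$. By (A2),
$\omega^{-1-\theta}$ is integrable, and hence so are $\omega^{-1}$ and
$\omega^{\theta-1}$. For $\phi\in V$, the Cauchy--Schwarz inequality gives
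\begin{equation}\label{emb}
\|\phi\|_\infty\le\int_0^1\omega^{-1}|D\phi|\,dx\le C\|\phi\|_V,
\qquad \|\phi\|_V\le C\|D\phi\|_\infty .
\end{equation}
Likewise $\|\phi\|_\infty^2\le C\int_0^1\omega^{1+\theta}\phi_x^2dx$, so
$\phi\mapsto\phi_x$ is an isomorphism of $V$ onto
$L^2(\omega^{1+\theta}dx)$. Therefore $V$ is a separable Hilbert space in
which $C_0^\infty((0,1])$ is dense, and $V\subset L^2\subset V'$ with dense
continuous inclusions.

Call a function $r(x)>0$ \emph{admissible} if
$r^n=a^n+n\int_0^x\rho^{-1}dy$ for some $\rho$ which satisfies \eqref{w2}
almost everywhere. Then $a\le r\le C$ and
$\omega r_x=r^{1-n}\omega/\rho$. So the values of $Dr$ lie in a fixed
compact rectangle $K\subset(0,\infty)^2$, and $r-a\in V$. For
$\xi\in(0,\infty)^2$ define
\begin{gather*}
J(\xi)=\xi_1\xi_2^{n-1},\qquad
e(\xi)=\frac{\nabla J}{J}=\Bigl(\frac1{\xi_1},\frac{n-1}{\xi_2}\Bigr),\qquad
p(x,\xi)=\omega^{\gamma-\theta}J^{1-\gamma}e,\\
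M(\xi)=J^{1-\theta}\Bigl\{2c_1\operatorname{diag}
\Bigl(\frac1{\xi_1^2},\frac{n-1}{\xi_2^2}\Bigr)+c_2\,e\otimes e\Bigr\}.
\end{gather*}
If $r$ is admissible, then $\rho=1/(r^{n-1}r_x)$, and therefore
\begin{equation}\label{div}
\rho=\frac{\omega}{J(Dr)},\qquad
\rho(r^{n-1}\phi)_x=\frac{\phi_x}{r_x}+(n-1)\frac\phi r=e(Dr)\cdot D\phi .
\end{equation}
Define a symmetric bounded operator $L(r):V\to V'$ and an element
$F(r,t)\in V'$ by
\begin{align*}
\langle L(r)u,\phi\rangle&=\int_0^1\omega^{\theta-1}M(Dr)Du\cdot D\phi\,dx,\\
\langle F(r,t),\phi\rangle&=\int_0^1\bigl\{\omega^{\theta-1}p(x,Dr)\cdot D\phi
+f(r,t)\phi\bigr\}dx .
\end{align*}
The first lemma shows that the weak form of the momentum equation is
\begin{equation}\label{abs}
u_t+L(r)u=F(r,t)\quad\text{in }V' .
\end{equation}

\begin{lem}\label{lemop}
For admissible $r,r_1,r_2$ and for $u,\phi\in V$,
\begin{multline}\label{form}
\langle L(r)u-F(r,t),\phi\rangle\\
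=\int_0^1\Bigl\{(\nu\sigma-\rho^\gamma)(r^{n-1}\phi)_x
-\kappa\rho^\theta(r^{n-2}u\phi)_x-f\phi\Bigr\}dx ,
\end{multline}
and
\begin{align}
\langle L(r)u,u\rangle&\ge c\|u\|_V^2,\label{coer}\\
\|L(r_1)u-L(r_2)u\|_{V'}&\le C\|Dr_1-Dr_2\|_\infty\|u\|_V,\label{L1}\\
\|L(r_1)u-L(r_2)u\|_{V'}&\le C\|r_1-r_2\|_V\|Du\|_\infty,\label{L2}\\
\|F(r_1,t)-F(r_2,s)\|_{V'}&\le C\bigl(\|r_1-r_2\|_V+|t-s|\bigr).\label{F}
\end{align}
\end{lem}

\begin{proof}
Expanding by means of \eqref{div} and $\rho=1/(r^{n-1}r_x)$, we find
\[
(e\cdot Du)(e\cdot D\phi)-(n-1)\rho(r^{n-2}u\phi)_x
=\frac{u_x\phi_x}{r_x^2}+(n-1)\frac{u\phi}{r^2}.
\]
Multiply by $2c_1\rho^{\theta-1}$ and add
$c_2\rho^{\theta-1}(e\cdot Du)(e\cdot D\phi)$. The left side becomes the
viscous part of the integrand in \eqref{form}, and the right side becomes
$\omega^{\theta-1}MDu\cdot D\phi$. Also
$\rho^\gamma(r^{n-1}\phi)_x=\omega^{\theta-1}p\cdot D\phi$. This proves
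\eqref{form}.

For $\eta\in\mathbb R^2$ let
$d=\eta_1^2/\xi_1^2+(n-1)\eta_2^2/\xi_2^2$. The Cauchy--Schwarz inequality
gives $(e\cdot\eta)^2\le nd$. Hence, for $\xi\in K$,
\begin{equation}\label{pos}
M(\xi)\eta\cdot\eta\ge\min\{2c_1,2c_1+nc_2\}\,J^{1-\theta}d\ge c|\eta|^2 ,
\end{equation}
which yields \eqref{coer}. Finally, $M$ and $p(x,\cdot)$ are bounded and
Lipschitz on $K$, uniformly in $x$ because $\gamma\ge\theta$, and $f$ is
Lipschitz on compact sets. So \eqref{L1}--\eqref{F} follow from the
Cauchy--Schwarz inequality and \eqref{emb}.
\end{proof}

Our first estimate is the usual energy estimate for the time derivative of
a solution of a linear parabolic equation. Its proof is in Section
\ref{seclin}.

\begin{lem}\label{lemlin}
Let $T\le1$, $u_0\in V$ and $g\in L^2(0,T)$. Let the bounded operators
$L(t):V\to V'$ and the elements $F(t)\in V'$ satisfy
\[
\langle L(t)\phi,\phi\rangle\ge c\|\phi\|_V^2,\qquad
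\|L(t)-L(s)\|+\|F(t)-F(s)\|_{V'}\le\int_s^tg\,d\tau
\]
for $0\le s\le t\le T$. Suppose that $h=F(0)-L(0)u_0$ belongs to $L^2$.
Then the problem $u_t+Lu=F$, $u(0)=u_0$, has exactly one solution in
$H^1(0,T;V)\cap C^1([0,T];L^2)$, and
\begin{equation}\label{energy}
\sup_{[0,T]}\bigl(\|u\|_V^2+\|u_t\|_2^2\bigr)+\int_0^T\|u_t\|_V^2dt\le C_* .
\end{equation}
The constant $C_*$ depends only on $c$ and on upper bounds for
$\|u_0\|_V$, $\|h\|_2$ and $\|g\|_{L^2(0,T)}$.
\end{lem}

The second estimate concerns a fixed time. It is the step which deals with
the degeneracy at the free boundary.

\begin{prop}\label{key}
Let $r$ be admissible, and let $u\in V$ and $w\in L^2$ satisfy
$w+L(r)u=F(r,t)$. Then, for almost every $x$,
\begin{equation}\label{point}
|Du(x)|\le C\Bigl(1+\|u\|_V+(1-x)^{-\alpha\theta}\int_x^1|w|\,dy\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Put $S=(S_1,S_2)=M(Dr)Du-p(x,Dr)$, so that $|S|\le C(1+|Du|)$. The
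equation reads
\[
\int_0^1\omega^\theta S_1\phi_x\,dx
=\int_0^1(f-w-\omega^{\theta-1}S_2)\phi\,dx,\qquad\phi\in V .
\]
Choose $\phi=\int_0^x\psi\,dy$ with $\psi\in C_0^\infty(0,1)$. Fubini's
theorem gives
\[
\omega(x)^\theta S_1(x)=\int_x^1(f-w-\omega^{\theta-1}S_2)\,dy
\quad\text{for a.e. }x .
\]
Since $\alpha\theta<1$, we have
$\int_x^1|f|\,dy\le C(1-x)\le C\omega(x)^\theta$. Since $\omega$ is
decreasing, \eqref{emb} gives
\[
\int_x^1\omega^{\theta-1}|S_2|\,dy
\le C\omega(x)^\theta\int_0^1\omega^{-1}(1+|Du|)\,dy
\le C\omega(x)^\theta(1+\|u\|_V).
\]
Thus $|S_1|$ is bounded by the right side of \eqref{point}. Now
$S_1=M_{11}\omega u_x+M_{12}u-p_1$, where $M_{11}\ge c$ by \eqref{pos} and
$|u|\le C\|u\|_V$ by \eqref{emb}. This proves \eqref{point}.
\end{proof}

The third estimate gives both the contraction property and continuous
dependence.

\begin{lem}\label{lemdiff}
For $i=1,2$, let $r_i(t)$ be admissible and let
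$u_i\in L^\infty(0,T;V)\cap C^1([0,T];L^2)$ solve \eqref{abs} with
$r=r_i$. Then $w=u_1-u_2$ satisfies
\begin{equation}\label{diff}
\frac d{dt}\|w\|_2^2+c\|w\|_V^2\le C\bigl(1+\|Du_2\|_\infty^2\bigr)\|r_1-r_2\|_V^2
\end{equation}
at almost every time at which $\|Du_2\|_\infty$ is finite.
\end{lem}

\begin{proof}
We have
\[
w_t+L(r_1)w=F(r_1,t)-F(r_2,t)-\bigl(L(r_1)-L(r_2)\bigr)u_2 .
\]
Test with $w$, and use \eqref{coer}, \eqref{L2}, \eqref{F} and Young's
inequality.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\textbf{Step 1. The initial acceleration.}
The function $r_0$ is admissible by (A2), and $u_0\in V$ by (A3) and
$u_0(0)=0$. The functions $\sigma_0$, $\rho_0^\theta$ and $\rho_0^\gamma$
are absolutely continuous on $[0,1]$, and the last two vanish at $x=1$.
Integration by parts in \eqref{form} gives, for $\phi\in V$,
\begin{equation}\label{acc}
\langle F(r_0,0)-L(r_0)u_0,\phi\rangle
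=\int_0^1h\phi\,dx-\nu\sigma_0(1)r_0(1)^{n-1}\phi(1),
\end{equation}
where $h=r_0^{n-1}\bigl(G_0-(\rho_0^\gamma)_x\bigr)+f(r_0,0)\in L^2$. By
\eqref{comp}, $F(r_0,0)-L(r_0)u_0=h$.

\medskip\noindent\textbf{Step 2. The map.}
For $0<T\le1$ let
\[
X=\Bigl\{v\in L^2(0,T;V):\ \int_0^T\|Dv\|_\infty^2dt\le1\Bigr\},
\]
with the metric of $L^2(0,T;V)$. The function
$\phi\mapsto\|D\phi\|_\infty$ is lower semicontinuous on $V$. By Fatou's
lemma $X$ is closed, hence complete, and it contains $0$.

Given $v\in X$, put $r(t)=r_0+\int_0^tv\,ds$. Then $r(0,t)=a$, and for
$s\le t$
\begin{equation}\label{Dr}
\|Dr(t)-Dr(s)\|_\infty\le\int_s^t\|Dv\|_\infty d\tau\le(t-s)^{1/2}.
\end{equation}
The values of $Dr_0$ lie in the compact set
$\{\xi\in K:\frac1B\le J\le\frac1A\}$, which is contained in the open set
$\{\xi\in(0,\infty)^2:\frac1{3B}<J<\frac3A\}$. By \eqref{Dr}, the values of
$Dr(t)$ stay in this open set if $T$ is small, independently of $v$. Thus
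$r(t)$ is admissible, with density $\rho=\omega/J(Dr)$.

By \eqref{emb}, \eqref{coer}, \eqref{L1}, \eqref{F}, \eqref{Dr} and Step 1,
Lemma \ref{lemlin} applies to $L(r(t))$ and $F(r(t),t)$, with
$g=C(1+\|Dv\|_\infty)$. Let $u=\Phi(v)$ be the resulting solution of
\eqref{abs} with $u(0)=u_0$. It satisfies \eqref{energy} with a constant
independent of $v$ and $T$.

\medskip\noindent\textbf{Step 3. $\Phi$ is a contraction of $X$.}
Let $q=\max\{2,(1-\alpha\theta)^{-1}\}$, which is finite. H\"older's
inequality gives
$\int_x^1|u_t|\,dy\le(1-x)^{\alpha\theta}\|u_t\|_q$. By \eqref{emb} and
\eqref{energy},
\[
\|u_t\|_q\le\|u_t\|_2^{2/q}\|u_t\|_\infty^{1-2/q}\le C\|u_t\|_V^{1-2/q}.
\]
Apply Proposition \ref{key} with $w=u_t$, and then H\"older's inequality in
time and \eqref{energy}. This gives
\[
\int_0^T\|Du\|_\infty^2dt
\le C\int_0^T\bigl(1+\|u_t\|_V^{2(1-2/q)}\bigr)dt\le CT^{2/q}.
\]
Hence $\Phi(X)\subset X$ if $T$ is small.

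For $v_1,v_2\in X$, the corresponding motions satisfy
$\|r_1(t)-r_2(t)\|_V^2\le T\int_0^T\|v_1-v_2\|_V^2ds$. Integrating
\eqref{diff} and using $\Phi(v_2)\in X$, we obtain
\[
\int_0^T\|\Phi(v_1)-\Phi(v_2)\|_V^2dt\le CT\int_0^T\|v_1-v_2\|_V^2dt .
\]
So for small $T$ the map $\Phi$ has a fixed point $u\in X$. Let $r$ and
$\rho$ be the functions associated with $v=u$ in Step 2.

\medskip\noindent\textbf{Step 4. The fixed point has the stated properties.}
By construction $r_t=u$, the formula for $r^n$ holds, and
$\rho(\cdot,0)=\rho_0$. The bounds \eqref{w2} hold because $r(t)$ is
admissible. Lemma \ref{lemlin} and \eqref{emb} give
$u,r\in L^\infty(Q)\cap C^1([0,T];L^2)$. Identity \eqref{w5} follows from
\eqref{abs} and \eqref{form} after an integration by parts in time.

Since $u\in H^1(0,T;V)$, for almost every $x$ the function
$t\mapsto Du(x,t)$ is continuous and is the derivative of $Dr(x,t)$. (On
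the exceptional null set we put $\rho=\rho_0$.) Differentiating
$\rho=\omega/J(Dr)$ and using \eqref{div}, we get
\begin{equation}\label{mass}
\rho_t=-\rho\,e(Dr)\cdot Du=-\rho^2(r^{n-1}u)_x .
\end{equation}
This completes \eqref{w4}. Next, \eqref{point}, \eqref{energy} and the
Cauchy--Schwarz inequality give, for almost every $x$ and all $t$,
\begin{equation}\label{major}
|Du(x,t)|\le C\bigl(1+(1-x)^{\frac12-\alpha\theta}\bigr).
\end{equation}
The right side belongs to $L^2$ because $\alpha\theta<1$. So \eqref{mass}
and dominated convergence give $\rho\in C^1([0,T];L^2)$. The right side of
\eqref{major} is also at most $C\omega^{-\theta}$. Hence
$|r_x|+|u_x|\le C\omega^{-1-\theta}\in L^{\lambda_0}$, which completes
\eqref{w1}.

For \eqref{w3}, write
\[
\sigma=(J^{-\theta}e)(Dr)\cdot\omega^\theta Du .
\]
Both factors are bounded. The first is in $C^{1/2}([0,T];L^\infty)$ by
\eqref{Dr}. The second is in $C^{1/2}([0,T];L^2)$, because
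$u\in H^1(0,T;V)\subset C^{1/2}([0,T];V)$ and
$\omega^{2\theta}\le\omega^{\theta-1}$.

Finally, $|\rho(r^{n-1}u)_x|\le C|Du|$ and $\omega^{-1}\rho=1/J(Dr)$. So
\eqref{extra} follows from $u\in X$ and \eqref{Dr}. If
$\alpha\theta\le\frac12$, then $\rho(r^{n-1}u)_x$ is bounded by
\eqref{major}. Theorem \ref{thm1} is proved. \qed

\section{Continuous dependence}\label{sec4}

We first check that the estimates of Section \ref{sec2} apply to an
arbitrary weak solution.

\begin{lem}\label{lemweak}
Assume (A1)--(A2), and let $(\rho,u,r)$ be a weak solution on $[0,T]$,
$T\le1$. Then $u$ is a bounded, weakly continuous function from $[0,T]$ to
$V$, $u(0)=u_0$, and \eqref{abs} holds for every $t\in[0,T]$.
\end{lem}

\begin{proof}
Each $r(t)$ is admissible. Since $u$ and $\sigma$ are bounded, \eqref{div}
gives $|Du|\le C\omega^{-\theta}$, with $C$ depending on the solution. From
$r_t=u$ and $r(0,t)=a$ we get $u(0,t)=0$ for almost every $t$. Thus
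$u\in L^\infty(0,T;V)$. Being continuous in $L^2$, the function $u$ is then
bounded and weakly continuous in $V$ on all of $[0,T]$. Also
$r-r_0=\int_0^tu\,ds$ is continuous in $V$.

Let $\phi\in C_0^\infty((0,1])$. By \eqref{L2} and \eqref{F}, the functions
$\langle L(r)u,\phi\rangle=\langle L(r)\phi,u\rangle$ and
$\langle F(r,t),\phi\rangle$ are continuous in $t$. So is
$\int_0^1u_t\phi\,dx$. Use the test functions $\chi(t)\phi(x)$ in
\eqref{w5}, together with \eqref{form}. Since such $\phi$ are dense in $V$,
we obtain \eqref{abs} for every $t$, and $u(0)=u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $w=u_1-u_2$, $R=r_1-r_2$ and $Y=\|w\|_2^2+\|R\|_V^2$. The smooth map
$\xi\mapsto(1/J(\xi),\xi_2)$ of $(0,\infty)^2$ is its own inverse, so it is
bi-Lipschitz on $K$. It sends $Dr_i$ to $(\rho_i/\omega,r_i)$. Hence
$|DR|^2$ is comparable to $\omega^{-2}(\rho_1-\rho_2)^2+R^2$, and
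\eqref{w2} gives $cY\le E\le CY$.

From $r_2^{n-1}u_2=\int_0^x(r_2^{n-1}u_2)_y\,dy$ and
$\int_0^1\rho_2^{-1}dx\le C$ we get $\|u_2\|_\infty^2\le CN$. Then
\eqref{div} gives $\|Du_2\|_\infty^2\le CN$. Since $R_t=w$,
\[
\frac d{dt}\|R\|_V^2\le2\|R\|_V\|w\|_V\le c\|w\|_V^2+C\|R\|_V^2 ,
\]
where $c$ is the constant in \eqref{diff}. Adding \eqref{diff}, we find
$Y'\le CNY$, and Gronwall's inequality gives \eqref{dep}.

If $\alpha\theta\le\frac12$, Proposition \ref{key} gives
$\|Du_2\|_\infty\le C(1+\|u_2\|_V+\|\partial_tu_2\|_2)$. Hence $N$ is
bounded.
\end{proof}

\section{Appendix}\label{sec5}

\subsection{Proof of Lemma \ref{lemlin}}\label{seclin}

Choose finite-dimensional subspaces $V_1\subset V_2\subset\cdots$ of $V$
with dense union and with $u_0\in V_1$. Let $u^k(t)\in V_k$ solve the
linear system of ordinary differential equations
\[
\int_0^1u^k_t\phi\,dx+\langle Lu^k,\phi\rangle=\langle F,\phi\rangle
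\quad(\phi\in V_k),\qquad u^k(0)=u_0 .
\]
Its coefficients are absolutely continuous in $t$, and hence so is
$z=u^k_t$. Moreover, $z(0)$ is the $L^2$ projection of $h$ onto $V_k$, so
$\|z(0)\|_2\le\|h\|_2$. Differentiate the system and take $\phi=z$. For
almost every $t$,
\[
\frac12\frac d{dt}\|z\|_2^2+c\|z\|_V^2\le g\,(1+\|u^k\|_V)\|z\|_V .
\]
Also $\frac12\frac d{dt}\|u^k\|_V^2\le\|u^k\|_V\|z\|_V$. By Young's
inequality, $Z=1+\|u^k\|_V^2+\|z\|_2^2$ satisfies
\[
Z'+c\|z\|_V^2\le\frac2c(1+g)^2Z .
\]
Gronwall's inequality gives \eqref{energy} for $u^k$, uniformly in $k$. A
subsequence converges weakly in $H^1(0,T;V)$. By linearity, its limit $u$
satisfies $u(0)=u_0$ and $u_t=F-Lu$ for almost every $t$. It inherits
\eqref{energy}, with an essential supremum.

The increment of $F-Lu$ over $[s,t]$ is bounded in the Hilbert space $V'$
by a constant multiple of $\int_s^t(g+\|u_t\|_V)\,d\tau$. Therefore
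$u_t\in L^2(0,T;V)\cap H^1(0,T;V')$. By the Lions--Magenes lemma
\cite[Chapter III, Lemma 1.2]{Te}, this intersection is contained in
$C([0,T];L^2)$. So $u\in C^1([0,T];L^2)$, and the equation and the bound
hold at every time. For uniqueness, test the equation for the difference
of two solutions with that difference. \qed

\subsection{Necessity of \eqref{comp}}\label{secnec}

Assume (A1)--(A3), and suppose that a weak solution exists on some time
interval. Lemma \ref{lemweak} gives $u_0\in V$, so $u_0(0)=0$ and
\eqref{acc} is valid. Comparing \eqref{acc} with \eqref{abs} at $t=0$, we
obtain
\[
\nu\sigma_0(1)r_0(1)^{n-1}\phi(1)=\int_0^1\bigl(h-u_t(x,0)\bigr)\phi\,dx,
\qquad\phi\in V .
\]
Take $\phi=x^k$ and let $k\to\infty$. Since $\nu>0$ by (A1), it follows
that $\sigma_0(1)=0$. \qed

\medskip
The condition does not follow from the other hypotheses. For example, let
\[
\theta=1,\quad\gamma=2,\quad\alpha=\tfrac13,\quad
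\rho_0=(1-x)^{1/3},\quad u_0=r_0^{1-n}x(1-x)^{1/3}.
\]
These data satisfy the hypotheses listed in \cite{CZ}, with
$\alpha_0=\frac12$, but $\sigma_0=1-\frac43x$ does not vanish at $x=1$. So
the existence theorem of \cite{CZ} must also be read with \eqref{comp}.

\end{document}
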